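# A short proof of the Kojman–Shelah theorem on stable unsuperstable theories

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Kojman and Shelah proved that a stable unsuperstable theory has no universal model in a regular $\lambda$ with $\mu^+<\lambda<\mu^{\aleph_0}$, and not even a universal family of fewer than $\mu^{\aleph_0}$ models. We give a short proof by counting global types. For countable theories it uses no forking. Their two theorems on regular cardinals and their theorem on singular cardinals follow from one statement. The argument extends to every regular $\kappa<\kappa(T)$.

## §1. Introduction

Let $T$ be a complete first order theory. A family of its models of cardinality $\lambda$ is *universal in $\lambda$* if every model of $T$ of that cardinality embeds elementarily into a member of the family. The main theorem of Kojman and Shelah [KjSh 447] is that, for $T$ stable and unsuperstable with $|T|\le\lambda$, such a family has at least $\mu^{\aleph_0}$ members whenever $\mu$ is infinite and
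$$\mu^+<\lambda=\operatorname{cf}\lambda<\mu^{\aleph_0}.$$

Their proof records the places along a filtration where the type of an element forks. Forking calculus shows that embeddings preserve this invariant modulo a club. Elementary chains of length $\lambda$, with further independence computations, produce prescribed invariants. Singular cardinals need a second preservation lemma and the club guessing ideal. The survey [Dz] describes the same proof. Shorter arguments are known for trees and related structures [Sh 552, §2], but we know of none for arbitrary stable unsuperstable theories.

Here a global type is regarded as a branch through the tree of its restrictions to finitely many formulas. A model of size $\lambda$ *captures* a global type if it realizes each subset of that type of size $<\lambda$. It captures at most $\lambda$ types, and any $\lambda$ types are captured by some such model. A larger model captures the very same types, so there is no model theoretic preservation lemma to prove. The branches we need come from counting. For countable $T$, only the three basic facts in 2.1 are quoted. The club guessing we use is proved in 2.4, and the stronger guessing of [Sh 420], which the original proof quotes, is not needed for the main results.

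Several ingredients are borrowed. Diagonalizing against traces on guessed clubs is the method of [KjSh 409], and the proof of 2.4 is Shelah's argument of shrinking clubs [Sh-g]. The closest earlier work is §6 of [KjSh 447], which obtains a universal tree from the averages of indiscernible sets in a universal model. Our 3.3(3) adapts the count in its Lemma 6.5. That section relies on an independent tree of models and a forking analysis of the averages. We replace these by a Cantor–Bendixson argument of the kind used for superperfect sets [Ke]. Lemmas 3.2 and 3.3(2) are standard, and we include their proofs.

The main proof ends in §4. In §5 we treat uncountable $\kappa$. Statements of [KjSh 447] are numbered as in its arXiv version.

## §2. Preliminaries and Setup

We work in a monster model $\mathfrak C$ of $T$. It and its reducts are saturated and strongly homogeneous in a cardinal above all others considered. Sets and models are small subsets and elementary submodels of $\mathfrak C$, unless stated otherwise. A *conjugate* of an object is its image under an automorphism of $\mathfrak C$. A *global type* is a complete type over $\mathfrak C$ in one variable $x$. Bold letters denote finite tuples, and $\kappa,\mu,\lambda$ are infinite cardinals.

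The following two facts are textbook material; see [Sh-c, II and III] or [TZ, Chapter 8].

**2.1 Fact:** Let $T$ be stable.

1. There are no $\varphi(x,\mathbf y)$ and $a_n,\mathbf c_n$ $(n<\omega)$ such that $\varphi(a_n,\mathbf c_m)$ holds exactly when $m\le n$.
2. (Definability of types.) For every set $A$ and formula $\varphi(\mathbf x,\mathbf c)$, some formula with parameters in $A$ has the same solutions in $A$ as $\varphi(\mathbf x,\mathbf c)$.
3. If $T$ is unsuperstable, then for arbitrarily large $\theta$ there is a model of size $\theta$ over which there are more than $\theta$ complete 1-types.

The next fact serves only for uncountable languages and for §5.

**2.2 Fact:** Let $T$ be stable and $\kappa$ regular. Then $\kappa<\kappa(T)$ iff there is a consistent set $\{\psi_i(x,\mathbf c_i):i<\kappa\}$ in which each $\psi_i(x,\mathbf c_i)$ divides over $\bigcup_{j<i}\mathbf c_j$. For $\kappa=\aleph_0$ this is equivalent to unsuperstability. In particular, the condition passes to some reduct of $T$ whose language has size $\le\kappa$.

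**2.3 Definition:** For $C\subseteq\lambda$ and $\alpha<\lambda$, let $\alpha{\downarrow}C$ be the largest member of $C$ which is $\le\alpha$, if there is such a largest member. For $X\subseteq\lambda$, let $X{\downarrow}C$ be the set of all defined values $\alpha{\downarrow}C$ with $\alpha\in X$. A family of subsets of $\lambda$ *guesses clubs* if every club of $\lambda$ includes one of its members.

**2.4 Lemma:** (Shelah) If $\zeta<\mu^+<\lambda=\operatorname{cf}\lambda$, then some family $G$ of at most $\lambda$ subsets of $\lambda$, each of order type $\zeta$, guesses clubs.

*Proof:* In each $\delta<\lambda$ of cofinality $\mu^+$ fix a cofinal set of order type $\mu^+$. Let $P$ consist of the proper initial segments of these sets. Then

$(*)$ $|P|\le\lambda$, the members of $P$ have size $\le\mu$, and for every club $E$ some $X\in P$ has $\operatorname{otp}(X{\downarrow}E)\ge\zeta$.

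For the last clause, let $\delta$ be the supremum of the first $\mu^+$ members of $E$. If $D$ is the set fixed in $\delta$, then $D{\downarrow}E$ is cofinal in $\delta$, so a long enough proper initial segment of $D$ will do.

Put $G_E=\{X{\downarrow}E: X\in P,\ \operatorname{otp}(X{\downarrow}E)\ge\zeta\}$. It suffices to find a club $E$ for which $G_E$ guesses clubs, and to cut each member down to its first $\zeta$ points.

If there is none, choose decreasing clubs $E_i$ $(i<\mu^+)$ such that $E_{i+1}$ includes no member of $G_{E_i}$. Their intersection $E$ is a club. Take $X$ for $E$ as in $(*)$. For each $\alpha\in X$, the ordinal $\alpha{\downarrow}E_i$ does not increase with $i$. So it is eventually undefined or eventually constant, and in the second case its final value is $\alpha{\downarrow}E$. Since $|X|\le\mu$, for some $i$ we have $X{\downarrow}E_i=X{\downarrow}E\subseteq E_{i+1}$, a contradiction. $\square_{2.4}$

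**2.5 Definition:** For $\chi>\lambda$, $\operatorname{cov}(\chi,\lambda^+,\lambda^+,\lambda)$ is the least size of a family $\mathcal A\subseteq[\chi]^{\le\lambda}$ such that each set in $[\chi]^{\le\lambda}$ is covered by fewer than $\lambda$ members of $\mathcal A$. It is at least $\chi$, because $\bigcup\mathcal A=\chi$.

## §3. The Machinery

Throughout this section $T$ is stable and $\lambda>|T|$ is regular.

**3.1 Definition:** A global type $p$ is *finitely satisfiable* in $A$ if every finite subset of $p$ is realized in $A$. The set $A$ *captures* $p$ if every subset of $p$ of size $<\lambda$ is realized in $A$. Let $Q(A)$ be the set of global types captured by $A$.

**3.2 Lemma:** Let $p$ be finitely satisfiable in $A$.

1. The type $p$ is finitely satisfiable in a subset of $A$ of size $\le|T|$. Here $A=\mathfrak C$ is allowed.
2. If two formulas have the same solutions in $A$, then $p$ contains both or neither. Consequently $p$ is determined, among the global types finitely satisfiable in $A$, by its restriction to $A$.

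*Proof:* (1) It suffices to find, for each $\varphi(x,\mathbf y)$, a finite subset of $A$ containing a solution of every instance $\varphi(x,\mathbf c)\in p$. Suppose there is none. Choose alternately $\varphi(x,\mathbf c_n)\in p$ with no solution among $a_0,\dots,a_{n-1}$, and $a_n\in A$ satisfying $\varphi(x,\mathbf c_m)$ for all $m\le n$. This contradicts 2.1(1).

(2) The symmetric difference of the two formulas has no solution in $A$, so it is not in $p$. The consequence follows by 2.1(2). $\square_{3.2}$

**3.3 Lemma:** (the capturing lemma)

1. If $B\subseteq\bigcup_{j\in J}A_j$ and $|J|<\lambda$, then $Q(B)\subseteq\bigcup_{j\in J}Q(A_j)$.
2. Every global type is captured by a set of size $\le\lambda$.
3. If $|A|\le\lambda$, then $|Q(A)|\le\lambda$.

*Proof:* (1) If each $A_j$ omits a subset of $p$ of size $<\lambda$, then $B$ omits the union of these subsets, which has size $<\lambda$.

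(2) By 3.2(1), the given type $p$ is finitely satisfiable in a set $D$ of size $\le|T|$. For $i<\lambda$ let $a_i$ realize the restriction of $p$ to $D\cup\{a_j:j<i\}$, and put $A=D\cup\{a_i:i<\lambda\}$. Given $\varphi(x,\mathbf c)\in p$, take $\psi(x)$ over $A$ with the same solutions in $A$. By 3.2(2), $\psi\in p$. Hence for all large $i$ the element $a_i$ satisfies $\psi$, and so satisfies $\varphi(x,\mathbf c)$. As $\lambda$ is regular, $A$ captures $p$.

(3) Write $A$ as an increasing union of sets $A_\alpha$ $(\alpha<\lambda)$ of size $<\lambda$. By 3.2(1), each $p\in Q(A)$ is finitely satisfiable in some $A_\alpha$. Its restriction to $A_\alpha$ has size $<\lambda$, so it is realized by some $a\in A$. By 3.2(2), the pair $(\alpha,a)$ determines $p$. $\square_{3.3}$

Now let $T$ be countable, and list the formulas $\varphi(x,\mathbf y)$ as $\langle\varphi_n:n<\omega\rangle$.

**3.4 Definition:** For a global type $p$ put
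$$p^\varphi=\{\mathbf c:\varphi(x,\mathbf c)\in p\},\qquad p|n=\langle p^{\varphi_k}:k<n\rangle,\qquad b(p)=\{p|n:n<\omega\}.$$
The sequences $p|n$ are called *nodes*.

The nodes form a tree under extension, on which $\operatorname{Aut}(\mathfrak C)$ acts. The branch $b(p)$ determines $p$. Every infinite branch has the form $b(p)$, because consistency and completeness are checked on finitely many formulas at a time.

**3.5 Lemma:** (the labelling lemma) Suppose the countable theory $T$ is unsuperstable. There is a function $\ell$ from a set of nodes into $\lambda$, taking each value fewer than $\lambda$ times, with the following property. For every $Y\subseteq\lambda$ of order type $\omega$ there is a global type $p_Y$ such that $b(p_Y)\subseteq\operatorname{dom}\ell$ and
$$\ell[b(p_Y)]=Y\cup\{0\}.$$

*Proof:* By 2.1(3), take a model $K$ of size $\theta\ge\lambda^{\aleph_0}$ with more than $\theta$ complete 1-types. For each such type $q$, 2.1(2) gives formulas $d_n(\mathbf y)$ over $K$ defining the sets $\{\mathbf c\in K:\varphi_n(x,\mathbf c)\in q\}$. Since $K\prec\mathfrak C$, the same formulas define a global type extending $q$. We obtain a set $S$ of more than $\theta$ branches. Together they have at most $\theta$ nodes, since each node is given by finitely many formulas over $K$.

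Call a node *large* if it lies on more than $\theta$ branches from $S$. The root is large, and at most $\theta$ branches from $S$ contain a node which is not large. Call a large node *splitting* if it has at least $\lambda$ large immediate successors.

Every large node $t$ has a splitting extension, possibly $t$ itself. Otherwise at most $\lambda^{\aleph_0}\le\theta$ branches through $t$ would consist of large nodes, and $t$ would lie on at most $\theta+\theta$ branches from $S$.

We can therefore choose splitting nodes $t_s$ for finite $s\subseteq\lambda$, by induction on $|s|$, so that the nodes $t_{s\cup\{\gamma\}}$, for $\gamma$ above all members of $s$, extend pairwise distinct immediate successors of $t_s$. Give the label $0$ to the nodes $t\le t_\emptyset$. For $s,\gamma$ as above, give the label $\gamma$ to the nodes in the segment
$$\{t:\ t_s<t\le t_{s\cup\{\gamma\}}\}.$$
These segments are finite and pairwise disjoint. So the labelling $\ell$ is well defined, and it uses each $\gamma$ at most $|\gamma|+\aleph_0<\lambda$ times. Let $b(p_Y)$ be the branch through the nodes $t_s$, where $s$ runs over the finite initial segments of $Y$. $\square_{3.5}$

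## §4. The Main Results

**4.1 Theorem:** Let $T$ be stable and unsuperstable, $|T|\le\lambda$, and $\mu^+<\lambda=\operatorname{cf}\lambda<\mu^{\aleph_0}$. Let $\mathcal A$ be a family of fewer than $\mu^{\aleph_0}$ sets, each of size $\le\lambda$. Then some model of size $\lambda$ cannot be covered by fewer than $\lambda$ conjugates of members of $\mathcal A$.

*Proof:* It suffices to find a set $B$ of size $\le\lambda$ which cannot be so covered, since $B$ lies in a model of size $\lambda$. Passing to a reduct only adds automorphisms, so by 2.2 we may assume $T$ is countable. Take $\ell$ and the types $p_Y$ from 3.5, and $G$ from 2.4 with $\zeta=\mu$.

For $A\in\mathcal A$, use 3.3(3) to fix an injection $h_A:\bigcup_{q\in Q(A)}b(q)\to\lambda$. The family
$$F=\{h_A[b(q)]:A\in\mathcal A,\ q\in Q(A)\}$$
has size at most $\lambda\cdot|\mathcal A|<\mu^{\aleph_0}$. Each $C\in G$ has $\mu^{\aleph_0}$ subsets of order type $\omega$. Choose one of them, $Y_C$, such that
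$$Y_C\ne X{\downarrow}C\quad\text{for all }X\in F.\tag{a}$$
By 3.3(2), some set $B$ of size $\le\lambda$ captures all the types $p_{Y_C}$, $C\in G$.

Suppose $B\subseteq\bigcup_{j\in J}\sigma_j(A_j)$, where $|J|<\lambda$, $A_j\in\mathcal A$ and $\sigma_j\in\operatorname{Aut}(\mathfrak C)$. Put $h_j=h_{A_j}\circ\sigma_j^{-1}$, and consider the pairs $(j,t)$ with $t\in\operatorname{dom}\ell\cap\operatorname{dom}h_j$. For each $\beta<\lambda$, fewer than $\lambda$ of these pairs have $\ell(t)\le\beta$ or $h_j(t)\le\beta$. Let $g(\beta)<\lambda$ bound both $\ell(t)$ and $h_j(t)$ for all those pairs. The nonzero ordinals closed under $g$ form a club $E$, and every pair $(j,t)$ satisfies
$$\ell(t)<\gamma\iff h_j(t)<\gamma\qquad\text{for all }\gamma\in E.\tag{b}$$

Take $C\in G$ with $C\subseteq E$, and let $p=p_{Y_C}$. By 3.3(1), some $\sigma_j(A_j)$ captures $p$. Then $\sigma_j^{-1}(p)\in Q(A_j)$, so $X=h_j[b(p)]$ belongs to $F$. By (b), and since $0\notin C$,
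$$X{\downarrow}C=\ell[b(p)]{\downarrow}C=(Y_C\cup\{0\}){\downarrow}C=Y_C.$$
This contradicts (a). $\square_{4.1}$

**4.2 Corollary:** ([KjSh 447], 4.1 and 4.2) Let $T$ be stable and unsuperstable and let $\lambda\ge|T|$ be regular. If $\mu^+<\lambda<\mu^{\aleph_0}$, then every family universal in $\lambda$ has at least $\mu^{\aleph_0}$ members. In particular, such a family has

1. at least $2^{\aleph_0}$ members if $\aleph_1<\lambda<2^{\aleph_0}$;
2. at least $\lambda^{\aleph_0}$ members if $2^{\aleph_0}<\lambda<\lambda^{\aleph_0}$ and $\lambda$ is not of the form $(\sum_n\mu_n^{\aleph_0})^+$.

*Proof:* A model which embeds elementarily into $M$ is contained in a conjugate of $M$. So the first assertion follows from 4.1, and (1) is the case $\mu=\aleph_0$.

For (2) we repeat the arithmetic of [KjSh 447]. Let $\mu$ be least with $\mu^{\aleph_0}>\lambda$. Countable subsets of $\lambda$ are bounded, so $\mu<\lambda$. Also $\mu^{\aleph_0}=\lambda^{\aleph_0}$. For $\nu<\mu$ we have $\nu^{\aleph_0}<\mu$, since otherwise $\mu^{\aleph_0}\le\nu^{\aleph_0}\le\lambda$. As $\mu^{\aleph_0}>\mu$, it follows that $\operatorname{cf}\mu=\aleph_0$, and that $\mu=\sum_n\mu_n^{\aleph_0}$ for cardinals $\mu_n$ increasing to $\mu$. The hypothesis now gives $\mu^+<\lambda$. $\square_{4.2}$

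**4.3 Corollary:** ([KjSh 447], 4.3) Let $T$ be stable and unsuperstable, $|T|\le\lambda$, and $\mu^+<\lambda=\operatorname{cf}\lambda<\chi$. If $\operatorname{cov}(\chi,\lambda^+,\lambda^+,\lambda)<\mu^{\aleph_0}$, then no model of size $\chi$ contains elementary copies of all models of size $\lambda$. Hence $T$ has no universal model in $\chi$.

*Proof:* By 2.5, $\lambda<\chi<\mu^{\aleph_0}$. Given $M$ of size $\chi$, let $\mathcal A\subseteq[M]^{\le\lambda}$ witness the covering number. A model of size $\lambda$ which embeds elementarily into $M$ is covered by fewer than $\lambda$ conjugates of members of $\mathcal A$. So the model given by 4.1 does not embed into $M$, and neither do its elementary extensions of size $\chi$. $\square_{4.3}$

For example, a countable stable unsuperstable theory has no universal model in $\aleph_\omega$ when $\aleph_\omega<2^{\aleph_0}$. Take $\mu=\aleph_0$ and $\lambda=\aleph_2$. By induction on $n\ge2$, $[\omega_n]^{\le\aleph_2}$ has a cofinal subfamily of size $\aleph_n$. The union of these families shows that the covering number is $\aleph_\omega$.

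## §5. Generalizations

To replace $\aleph_0$ by a regular $\kappa<\kappa(T)$ we need a taller tree, and guesses with few initial segments. The latter are due to Shelah ([Sh 351, §4], [Sh 420, §1]). We derive the form we need from 2.4, following his ideas.

**5.1 Lemma:** If $\zeta$ is a limit ordinal, the family $G$ in 2.4 can be chosen so that $|\{C\cap\gamma:\gamma\in C\in G\}|<\lambda$ for each $\gamma<\lambda$.

*Proof:* First case: $\lambda=\mu^{++}$. Write each $\alpha<\lambda$ as a continuous increasing union of sets $D^i_\alpha$ $(i<\mu^+)$ of size $\le\mu$. Let $P$ consist of those $D^i_\delta$ such that $D^i_\delta\cap\alpha=D^i_\alpha$ for all $\alpha\in D^i_\delta$. Two such filtrations of one set agree on a club. So, by diagonal intersection, for each $\delta$ we have $D^i_\delta\in P$ for club many $i$. Thus every subset of $\lambda$ of size $\le\mu$ lies in a member of $P$, and $(*)$ holds.

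The proof of 2.4 now gives $G$ consisting of initial segments of sets $X{\downarrow}E$, for $X\in P$ and a single club $E$. Suppose $\gamma\in C\in G$ and $C$ comes from $X=D^i_\delta$. Choose $\alpha\in X$ with $\alpha{\downarrow}E=\gamma$. Then $C\cap\gamma=(D^i_\alpha{\downarrow}E)\cap\gamma$. As $\alpha<\min(E\setminus(\gamma+1))$, there are at most $\mu^+$ possibilities for $(\alpha,i)$.

Second case: $\rho=\mu^{++}<\lambda$. Let $G_0$ be given by 2.4 for $\rho$. For each $\delta<\lambda$ of cofinality $\rho$, fix a continuous increasing cofinal map $f_\delta:\rho\to\delta$. List all the sets $f_\delta[c\cap i]$, for $c\in G_0$ and $i<\rho$, as $\langle u_\xi:\xi<\lambda\rangle$. For a set $C$ of order type $\zeta$, let $C'$ consist of the members having an immediate predecessor in $C$. It also has order type $\zeta$. Let $G$ consist of the sets $C'$ for which $C$ has the form $f_\delta[c]$ and
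$$C\cap\gamma\in\{u_\xi:\xi<\gamma\}\quad\text{for all }\gamma\in C'.$$
Since $C\cap\gamma$ determines $C'\cap\gamma$, the required bound holds.

Given a club $E$, choose a continuous increasing sequence $\langle\alpha_i:i<\rho\rangle$ in $E$ such that every listed set of the form $\{\alpha_j:j\in c,\ j\le i\}$, with $c\in G_0$, has an index below $\alpha_{i+1}$. Let $\delta$ be its supremum. Some $c\in G_0$ is included in the club $\{i:\alpha_i=f_\delta(i)\}$. Put $C=f_\delta[c]\subseteq E$. If $\gamma\in C'$ has predecessor $\alpha_i$ in $C$, then $C\cap\gamma$ is listed, and so has an index below $\alpha_{i+1}\le\gamma$. Hence $C'\in G$. $\square_{5.1}$

For the tree we use two more textbook facts about stable theories [TZ, Chapter 8]. A type over $A$ has a global extension which does not fork over $A$. A global type $p$ does not fork over $A$ iff the canonical parameters of the definable sets $p^\varphi$ all lie in $\operatorname{acl}^{\rm eq}(A)$.

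When $|T|\le\kappa$, list the formulas as $\langle\varphi_i:i<\kappa\rangle$ and put $p|i=\langle p^{\varphi_j}:j<i\rangle$.

**5.2 Lemma:** Let $T$ be stable and $|T|\le\kappa=\operatorname{cf}\kappa<\kappa(T)$. For every $\lambda$ there are an increasing sequence $\langle i_\varepsilon:\varepsilon<\kappa\rangle$ in $\kappa$ and global types $p_\eta$ $(\eta\in{}^\kappa\lambda)$ such that
$$p_\eta|i_\varepsilon=p_\nu|i_\varepsilon\iff\eta{\restriction}\varepsilon=\nu{\restriction}\varepsilon.$$

*Proof:* Take the formulas in 2.2 and put $A_i=\bigcup_{j<i}\mathbf c_j$ for $i\le\kappa$. Extend them to a global type $p$ which does not fork over $A_\kappa$, and let $e_j$ be the canonical parameter of $p^{\varphi_j}$. For $i<\kappa$, regularity gives $k<\kappa$ with $\{e_j:j<i\}\subseteq\operatorname{acl}^{\rm eq}(A_k)$. Since $p$ forks over $A_k$, some later $e_{i'}$ is not algebraic over $\{e_j:j<i\}$.

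So there is a continuous increasing sequence $\langle i_\varepsilon:\varepsilon\le\kappa\rangle$, with $i_0=0$ and $i_\kappa=\kappa$, such that $\langle e_j:j<i_{\varepsilon+1}\rangle$ has at least $\lambda$ conjugates over $\langle e_j:j<i_\varepsilon\rangle$. By induction on $\varepsilon\le\kappa$, choose pairwise distinct conjugates $\bar e_\eta$ of $\langle e_j:j<i_\varepsilon\rangle$, for $\eta\in{}^\varepsilon\lambda$, each extending those chosen for the initial segments of $\eta$. At limits take unions. These have the right type, and so are conjugates.

For $\eta\in{}^\kappa\lambda$, let $p_\eta$ be the image of $p$ under an automorphism taking $\langle e_j:j<\kappa\rangle$ to $\bar e_\eta$. The equivalence holds by the defining property of canonical parameters. $\square_{5.2}$

**5.3 Theorem:** Let $T$ be stable, $\kappa=\operatorname{cf}\kappa<\kappa(T)$, $\kappa\le\mu$, $|T|\le\lambda$, and $\mu^+<\lambda=\operatorname{cf}\lambda<\mu^\kappa$. Then the conclusion of 4.1 holds for every family $\mathcal A$ of fewer than $\mu^\kappa$ sets of size $\le\lambda$. Consequently:

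1. Every family universal in $\lambda$ has at least $\mu^\kappa$ members.
2. If $\chi>\lambda$ and $\operatorname{cov}(\chi,\lambda^+,\lambda^+,\lambda)<\mu^\kappa$, then no model of size $\chi$ contains elementary copies of all models of size $\lambda$.

*Proof:* As in 4.1, we may assume $|T|\le\kappa$. Apply 5.2, and now put $b(q)=\{q|i_{\varepsilon+1}:\varepsilon<\kappa\}$. Define $h_A$ and $F$ as in 4.1, so that $|F|<\mu^\kappa$. Take $G$ from 5.1, with $\zeta$ the ordinal product $\mu\cdot\kappa$.

The ordinal $\zeta$ has $\mu^\kappa$ subsets $Z$ of order type $\kappa$. For such a $Z$ and $C\in G$, let $Y_C$ be the image of $Z$ under the increasing enumeration of $C$. For each $(C,X)\in G\times F$, at most one $Z$ makes $Y_C=X{\downarrow}C$. So we can fix a single $Z$ for which (a) holds for all $C\in G$.

Let $\eta_C$ enumerate $Y_C$ increasingly, and put
$$p_{Y_C}=p_{\eta_C},\qquad \ell(p_{\eta_C}|i_{\varepsilon+1})=\eta_C(\varepsilon).$$
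By 5.2, $\ell$ is well defined, and $\ell[b(p_{Y_C})]=Y_C$. A node of $p_{Y_C}$ with label $\gamma$ is determined by $Y_C\cap(\gamma+1)$, hence by $\gamma$ and $C\cap\gamma$. By 5.1, therefore, $\ell$ takes each value fewer than $\lambda$ times.

The proof of 4.1 now applies from the choice of $B$ onwards. Statements (1) and (2) follow as in 4.2 and 4.3. $\square_{5.3}$

**5.4 Remark:** The case $\mu=\kappa$ of 5.3(1) is Theorem 5.1 of [KjSh 447], with $\kappa$ regular as in that paper's abstract and construction lemma. Its Theorem 5.2 is printed with only $\chi<\mu^\kappa$ in place of the covering hypothesis of 5.3(2). No separate proof is given there, and the argument of its 4.3 uses a covering hypothesis. We do not claim that statement without one.
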